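\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathbb I}
\newcommand{\Ib}{\mathbb I_\bullet}
\newcommand{\Iw}{\mathbb I_\circ}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bk}{\mathbf k}
\newcommand{\ca}{\mathcal A}
\newcommand{\ch}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\cw}{\mathcal W}
\newcommand{\cy}{\mathcal Y}
\newcommand{\BH}{\mathbb H}
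\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\Ui}{\mathbf U^\imath_\varsigma}
\newcommand{\tK}{\widetilde K}
\newcommand{\tTh}{\widetilde\Theta}
\newcommand{\tHD}{\widetilde{\mathcal H}_\Delta}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[$\imath$Quantum groups of arbitrary type via $\Delta$-Hall algebras]{Realization of $\imath$quantum groups of arbitrary type via $\Delta$-Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an extended $\Delta$-Hall algebra to every generalized Satake diagram of symmetrizable Kac--Moody type and every orientation of its valued graph. Its $\Delta$-Hall numbers count configurations of four exact sequences, weighted by a kernel built from reflection functors and Fourier transforms. We prove that the universal $\imath$quantum group embeds into this algebra, and that the embedding is an isomorphism in finite type. This extends the Hall algebra realizations of Chen--Lin--Ruan (split type) and Lu--Wang (quasi-split type) to diagrams with black vertices, to non-symmetric Cartan matrices, and to involutions which preserve no orientation.
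\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{R} and Green \cite{G} found the positive part of a quantum group inside the Hall algebra of a valued quiver. Bridgeland \cite{Br} obtained the whole quantum group from $2$-periodic complexes.

The $\imath$quantum groups of Letzter \cite{Le1} and Kolb \cite{Ko} are coideal subalgebras of quantum groups. They are indexed by Satake diagrams $(\I=\Ib\sqcup\Iw,\tau)$, where $\Ib$ is a set of black vertices and $\tau$ is an involution. A diagram is \emph{quasi-split} if $\Ib=\emptyset$, and \emph{split} if moreover $\tau=\mathrm{id}$.

Lu--Wang \cite{LW1,LW2} realized quasi-split universal $\imath$quantum groups by the $\imath$Hall algebras of virtually acyclic $\imath$quivers. There the Cartan matrix is symmetric, and $\tau$ is an automorphism of the quiver, which forces $c_{i,\tau i}$ to be even. Chen--Lin--Ruan \cite{CLR} gave a direct construction in the split case. Their $\Delta$-Hall numbers count triangles of three exact sequences, and their Theorems 3.3 and 4.7 embed the split (universal) $\imath$quantum group of a quiver into its (extended) $\Delta$-Hall algebra. Zhang \cite{Zh} constructed related algebras for arbitrary periods.

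On the algebraic side, closed product formulas for quasi-split $\imath$quantum groups are given by the star products of Kolb--Yakimov \cite{KY1} and by the $\imath$Hopf algebras of Chen--Lu--Pan--Ruan--Wang \cite{CLPRW}. For diagrams with black vertices, Kolb--Yakimov \cite{KY2,KY3} define a star product by transporting the multiplication of the $\imath$quantum group. They prove that it is short, and compute the left and right multiplication by a generator. As far as we know, no Hall algebra realization has been given beyond quasi-split type.

In this paper we give one for all types. Let $\ca$ be the category of representations of a valued quiver $Q$ over $\mathbb F_q$, and let $\ca_\bullet$ consist of the representations supported on $\Ib$. We cut the triangle of \cite{CLR} open at its top vertex:
\[
\xymatrix@R=12pt@C=16pt{
&&&Z\\
&&G\ar[r]&J\ar[u]\ar@{~}[r]^{\kappa}&I\ar[dr]\\
&A\ar[ur]&&&&B\ar[dr]\\
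N\ar[ur]&&&M\ar[lll]&&&L.\ar[lll]}
\]
Here $N\to A\to G$, $G\to J\to Z$, $I\to B\to L$ and $L\to M\to N$ are short exact sequences, and $Z\in\ca_\bullet$. Such a configuration is counted with a weight $\kappa(I,J)$, which is a finite character sum over chains of reflections leading from $I$ to $J$. This defines the $\Delta$-Hall numbers \eqref{DHall}. In the split case $\kappa(I,J)=\delta_{[I],[J]}$ and $Z=0$, so the triangle closes up again.

\begin{mainthm}[Theorems \ref{assoc}, \ref{main} and \ref{reduced}]
Let $(\I=\Ib\sqcup\Iw,\tau)$ be a generalized Satake diagram of symmetrizable Kac--Moody type, and let $Q$ be any orientation of its valued graph.
\begin{enumerate}
\item The $\Delta$-Hall numbers define an associative algebra $\tHD=\tHD(Q,\Ib,\tau)$. It is free over a Laurent polynomial ring, with a basis indexed by pairs of isomorphism classes $[Z]$ in $\ca_\bullet$ and $[M]$ in $\ca$.
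\item The universal $\imath$quantum group $\tUi$ at $v=\sqrt q$ embeds into $\tHD$, with $B_i$ sent to a multiple of the simple representation $[S_i]$.
\item For parameters with $\varsigma_i=\varsigma_{\tau i}$, the $\imath$quantum group $\Ui$ embeds into a central reduction $\ch_{\Delta,\varsigma}$ of $\tHD$.
\end{enumerate}
In finite type both embeddings are isomorphisms.
\end{mainthm}

Thus there is a commutative diagram
\[
\xymatrix@C=70pt{
\tUi\;\ar@{^{(}->}[r]^{\text{Thm \ref{main}}}\ar@{->>}[d]&\tHD\ar@{->>}[d]\\
\Ui\;\ar@{^{(}->}[r]^{\text{Thm \ref{reduced}}}&\ch_{\Delta,\varsigma}.}
\]
The weights $\kappa(I,J)$ can be negative, and we do not claim that $\tHD$ is the Hall algebra of an exact or triangulated category.

Several tools come from earlier work. Reflection functors were combined with Fourier transforms in \cite{Lu2,SV1}; see also \cite{DX1}. The auxiliary products in \S\ref{three} are instances of the $\imath$Hopf product of \cite{CLPRW}. The parabolic subalgebra, the partial Heisenberg double and the projection between them follow \cite{KY2,KY3}. The injectivity proof adapts the coideal argument of \cite{Le2,Ko}. The new steps are the recursion for $\kappa$ (Proposition \ref{kernel}) and the explicit section $W$ of the projection (\S\ref{wick}), which together give the closed formula. The map $W$ is an analogue of the Wick product of \cite{BKS}.

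Section 2 constructs the kernel $\kappa$. Section 3 defines $\tHD$ and proves its associativity. Sections 4 and 5 realize $\tUi$ and $\Ui$ respectively. The following algebras will appear:

\smallskip\noindent
$\triangleright$ $\ch$, $\ch_\bullet$ -- the twisted Ringel--Hall algebras of $\ca$ and $\ca_\bullet$;\\
$\triangleright$ $\cc$, $\BH$ -- the composition subalgebra and the extended version of $\ch$;\\
$\triangleright$ $\cd\supset\cp\supset\cl\supset\cn$ -- the double Hall algebra and three subalgebras;\\
$\triangleright$ $(\cd,\odot)$, $(\cd,\circ)$ -- two degenerations of $\cd$;\\
$\triangleright$ $\tHD=(\cp,*)$ -- the extended $\Delta$-Hall algebra.

\section{Reflection operators on Ringel--Hall algebras}

In this section we define the kernel $\kappa$ and establish its recursion. Throughout, $\bk=\mathbb F_q$ and $v=\sqrt q>0$. All Hall algebras and quantum groups are over $\C$, at this value of $v$.

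\subsection{Satake diagrams and valued quivers}
Let $(c_{ij})_{i,j\in\I}$ be a generalized Cartan matrix. Let $d_i$ be positive integers such that $(\alpha_i,\alpha_j)=d_ic_{ij}$ is a symmetric form on $\Z\I=\bigoplus\Z\alpha_i$. Put $v_i=v^{d_i}$ and $q_i=q^{d_i}$.

Let $\I=\Ib\sqcup\Iw$, where $\Ib$ is of finite type with longest Weyl group element $w_\bullet$. Let $\tau$ be an involution of $\I$ preserving $\Ib$ and the form. These data are a \emph{generalized Satake diagram} (cf.\ \cite{RV}) if
\begin{itemize}
\item[(S1)] $w_\bullet\alpha_j=-\alpha_{\tau j}$ for all $j\in\Ib$;
\item[(S2)] for $i=\tau i\in\Iw$, the connected component of $i$ in $\Ib\cup\{i\}$ is not of type $A_2$.
\end{itemize}
All Satake diagrams, that is, all admissible pairs of \cite{Ko}, satisfy these conditions. Write $\mu^*=w_\bullet\tau\mu$. This is an isometric involution of $\Z\I$. It satisfies $\alpha_j^*=-\alpha_j$ for $j\in\Ib$, and $\mu^*-\tau\mu\in\Z\Ib$.

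Let $\bk_i=\mathbb F_{q_i}$, and let $\bk_{ij}$ be the compositum of $\bk_i$ and $\bk_j$. Join $i\ne j$ by $-(\alpha_i,\alpha_j)/\mathrm{lcm}(d_i,d_j)$ edges, and let $Q$ be any orientation of this graph. A representation of $Q$ consists of finite-dimensional $\bk_i$-spaces $V_i$ and a $\bk_{ij}$-linear map
\[
V_i\otimes_{\bk_i}\bk_{ij}\longrightarrow V_j\otimes_{\bk_j}\bk_{ij}
\]
for each arrow $i\to j$. The representations form a hereditary category $\ca$. Its Euler form $\langle-,-\rangle=\dim_\bk\Hom-\dim_\bk\Ext^1$ depends only on the dimension vectors $\widehat M\in\Z\I$, and its symmetrization is $(-,-)$. Let $S_i$ be the simple representation at $i$, and let $\ca_\bullet$ be the Serre subcategory of representations supported on $\Ib$.

\subsection{Ringel--Hall algebras}
Put $a_M=|\mathrm{Aut}(M)|$. Let $F^M_{AB}$ be the number of subobjects of $M$ isomorphic to $B$ with quotient isomorphic to $A$. The space $\ch=\bigoplus_\mu\ch_\mu$, with the isomorphism classes of $\ca$ as a basis, carries the operations
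\begin{gather*}
[A][B]=v^{\langle A,B\rangle}\sum_{[M]}\frac{a_Aa_B}{a_M}F^M_{AB}[M],\qquad
r[M]=\sum_{[A],[B]}v^{\langle A,B\rangle}F^M_{AB}[A]\otimes[B],\\
\varphi([A],[B])=\delta_{[A],[B]}\,a_A.
\end{gather*}
The product and $r$ are adjoint for the bilinear form $\varphi$. We write $|x|$ for the degree of $x$, and $r(x)=\sum x_1\otimes x_2$. By Green's formula \cite{G},
\[
r(xy)=\sum v^{(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2 .
\]

Let $\U$ be the quantum group with generators $E_i,F_i,\sK_i^{\pm1}$, where $\sK_i$ is the element $\tilde K_i$ of \cite{Lu1}. Put
\[
e_i=\frac{v_i}{q_i-1}[S_i],\qquad\text{so that}\qquad\varphi(e_i,e_i)=\frac{v_i}{v_i-v_i^{-1}},
\]
and let $\cc\subset\ch$ be the subalgebra generated by the $e_i$. We use the Ringel--Green theorem \cite{R,G} (see \cite{SV2,DX2} for fixed $q$): the assignment $E_i\mapsto e_i$ defines an isomorphism $\U^+\cong\cc$, and $\cc=\ch$ in finite type. We identify $\U^+$ with $\cc$. In particular, the Hall algebra $\ch_\bullet$ of $\ca_\bullet$ is generated by the $e_j$ with $j\in\Ib$. Let $\pi:\ch\to\ch_\bullet$ be the graded projection.

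A homogeneous element $y$ is \emph{primitive} if $r(y)=y\otimes1+1\otimes y$. In a nonzero degree, the primitive elements form the orthogonal complement of the products of elements of smaller degree. Since $\varphi$ is positive definite on the real span of the basis, $\ch$ is generated by primitive elements. A primitive element is either a multiple of some $e_j$ with $j\in\Ib$, or has degree outside $\Z\Ib$. In the second case we call it \emph{white}.

Let $D_z$ and $D'_z$ be the adjoints of left and right multiplication by $z$. Put $D_j=D_{e_j}$, $D'_j=D'_{e_j}$ and
\[
\ad_j(x)=e_jx-v^{(\alpha_j,|x|)}xe_j .
\]
The maps $D_j,D'_j$ are skew derivations, and $\ad_j$ preserves $\Ker D'_j$.

\subsection{Fourier transforms and reflection functors}
Regard $\ch_\mu$ as the space of invariant functions on the space of representations on a fixed $V=(V_i)$ of dimension $\mu$, with $[M]$ equal to $a_M$ times the characteristic function $1_M$. Then $(fg)(x)=v^{\langle|f|,|g|\rangle}\sum_U f(x_{V/U})g(x_U)$, where $U$ runs over the subrepresentations of $x$.

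Let $Q'$ be obtained from $Q$ by reversing some arrows. Let $Y_V$ and $Y'_V$ be the spaces of maps along these arrows in $Q$ and in $Q'$. They are dual under $\{y,y'\}=\sum\mathrm{Tr}_{\bk_{ij}/\bk}\mathrm{tr}(y_hy'_h)$, summed over the reversed arrows $h:i\to j$. Fix a nontrivial additive character $\psi$ of $\bk$, and define $\Phi=\Phi_\psi:\ch(Q)\to\ch(Q')$ by
\[
(\Phi f)(x,y')=|Y_V|^{-1/2}\sum_{y\in Y_V}f(x,y)\,\psi(\{y,y'\}),
\]
where $x$ denotes the maps along the other arrows. The next lemma is well known \cite{Lu2,SV1}.

\begin{lemma}\label{fourier}
The map $\Phi$ is an algebra isomorphism which fixes each $e_i$ and commutes with $r$. Moreover $\Phi D_z=D_{\Phi z}\Phi$ and $\Phi D'_z=D'_{\Phi z}\Phi$ for $z\in\cc$.
\end{lemma}

\begin{proof}
Fix a graded subspace $U\subset V$. Let $P\subset Y_V$ consist of the maps preserving $U$, and let $R$ be the kernel of $P\to Y_{V/U}\oplus Y_U$. Define $R'\subset P'\subset Y'_V$ likewise. Then $P^\perp=R'$ and $R^\perp=P'$. Hence $\Phi$ sends the summand of $fg$ indexed by $U$ to the corresponding summand for $\Phi f$ and $\Phi g$, multiplied by $v^{\dim_\bk R-\dim_\bk R'}$. This factor is exactly the change of $v^{\langle|f|,|g|\rangle}$, so $\Phi$ is multiplicative.

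Plancherel's formula reads $\varphi(\Phi_\psi f,\Phi_{\bar\psi}g)=\varphi(f,g)$. Both $\Phi_\psi$ and $\Phi_{\bar\psi}$ are algebra isomorphisms fixing the $e_i$, so they agree on $\cc$. The remaining claims follow by taking adjoints.
\end{proof}

Suppose that $j$ is a sink, and put $X=\bigoplus_{i\to j}V_i\otimes_{\bk_i}\bk_{ij}$, summed over the arrows ending at $j$. Using the traces $\bk_{ij}\to\bk_j$, the maps along these arrows amount to a $\bk_j$-linear map $a:X\to V_j$. Maps along the reversed arrows amount to a $\bk_j$-linear map $b:V_j\to X$, and $\{a,b\}=\mathrm{Tr}_{\bk_j/\bk}\mathrm{tr}(ab)$.

The reflection functor $\sigma_j$ \cite{DR} replaces $a$ by the inclusion $\Ker a\to X$. It is an exact equivalence from the representations with $a$ surjective to those with $b$ injective. On these it preserves the Euler form and acts on dimension vectors by the simple reflection $s_j$. Define
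\[
\Sigma_j[M]=\begin{cases}[\sigma_jM]&\text{if $a$ is surjective},\\0&\text{otherwise}.\end{cases}
\]
For an arbitrary vertex $j$ of $Q$, let $\Phi_1$ reverse the arrows starting at $j$, and let $\Phi_2$ then reverse all arrows at $j$. Put
\[
T_j=\Phi_1^{-1}\Phi_2^{-1}\Sigma_j\Phi_1:\ \ch_\mu\longrightarrow\ch_{s_j\mu}.
\]

\begin{lemma}\label{Tj}
Let $x\in\ch_\mu$ and $z\in\Ker D_j$. Then $D'_jT_j=0$, and:
\begin{itemize}
\item[(i)] $T_j(e_jx)=0$ and $T_j(xz)=T_j(x)T_j(z)$;
\item[(ii)] $T_j(xe_j)=v^{(\mu,\alpha_j)+d_j}D_jT_j(x)$;
\item[(iii)] if $z$ and $T_jz$ lie in $\cc$, then $T_jD_z=D_{T_jz}T_j$;
\item[(iv)] if $x\neq0$ and $D_jx=D'_jx=0$, then $m=-(\mu,\alpha_j)/d_j\ge0$, and
\[
T_j(x)=\ad_j^m(x)/[m]_{v_j}!,\qquad\ad_j^{m+1}(x)=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{fourier} we may assume that $j$ is a sink and work with $\Sigma_j:\ch\to\ch'$, where $\ch'$ is the Hall algebra of the reflected quiver. Put $n=\dim_{\bk_j}X$ and $d=\dim_{\bk_j}V_j$ in degree $\mu$.

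Since $S_j$ is projective, $e_j\ch$ is spanned by the classes with $a$ not surjective. So $\Ker D_j=(e_j\ch)^\perp$ is spanned by the classes with $a$ surjective. Dually, $\ch'e_j$ is spanned by the classes with $b$ not injective, and $\Ker D'_j$ by those with $b$ injective. Thus $\Sigma_j$ kills the right ideal $e_j\ch$ and restricts to an algebra isomorphism $\Ker D_j\to\Ker D'_j$. This proves the first claim and (i).

The adjoint $\Sigma_j^t$ kills the left ideal $\ch'e_j$ and is inverse to $\Sigma_j$ on $\Ker D'_j$. Hence $\Sigma_j^t(\Sigma_j(z)u)=z\Sigma_j^t(u)$ for all $u\in\ch'$. Taking adjoints gives (iii).

In (ii) both sides vanish on $e_j\ch$, so let $x=[M]$ with $a$ surjective. Then $\Hom(M,S_j)=0$, and $\Ext^1(M,S_j)$ is the $\bk_j$-dual of $\Ker a$. The structure map of the extension given by a functional $\xi\ne0$ is surjective with kernel $\Ker\xi$. Therefore
\[
\Sigma_j([M][S_j])=v^{\langle\mu,\alpha_j\rangle}(q_j-1)\sum_N[N],\qquad
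D_{[S_j]}[\sigma_jM]=(q_j-1)\sum_Nv^{\langle S_j,N\rangle}[N],
\]
where $N$ runs over the subobjects of $\sigma_jM$ with quotient $S_j$. As $\langle S_j,N\rangle=-d_j(d+1)=-\langle\alpha_j,\mu\rangle-d_j$, we get (ii).

In (iv) we have $m=n-2d$. The function $x$ is supported on surjective maps $a$, and $x'=\Phi_2x$ is supported on injective maps $b$. Fix the maps along the arrows away from $j$. For $s\geq0$ put $u_s=\ad_j^s(x')/[s]_{v_j}!$. This element lies in $\Ker D'_j$, so it is a function of a subspace $U\subset X$ of dimension $d+s$. Modulo $\ch'e_j$ it equals $e_j^sx'/[s]_{v_j}!=v_j^{s^2}1_{S_j^{\oplus s}}\,x'$. By orthogonality of characters,
\[
u_s(U)=\frac{v_j^{s(s+d-n)}}{|GL_d(\bk_j)|}\sum_{b:V_j\to U}x'(b)
=\frac{v_j^{s(s+d-n)+d(2d+2s-n)}}{|GL_d(\bk_j)|}\sum_{a:X/U\to V_j}x(a).
\]
If $s>m$, no $a$ in the last sum is surjective, so $u_s=0$. Since $u_0\ne0$, this also gives $m\ge0$. If $s=m$, the exponent vanishes and $u_m(U)=x(X\to X/U)=(\Sigma_jx)(U)$.
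\end{proof}

Let $\sT_j$ be the automorphism $T''_{j,1}$ of $\U$ in \cite{Lu1}. Thus $\sT_j(E_j)=-F_j\sK_j$, and $\sT_j(E_i)=\ad_j^{-c_{ji}}(E_i)/[-c_{ji}]_{v_j}!$ for $i\ne j$. We use the following standard facts \cite[38.1.6, 40.1.3]{Lu1}, \cite[8.20]{Ja}, which remain valid at our value of $v$.
\begin{itemize}
\item[(L1)] The set $\{z\in\U^+\mid\sT_jz\in\U^+\}$ equals $\cc\cap\Ker D_j$. As an algebra it is generated by the elements obtained from the $e_i$, $i\ne j$, by iterating $z\mapsto z'=ze_j-v^{(|z|,\alpha_j)}e_jz$.
\item[(L2)] If $w\alpha_i>0$, then $\sT_w(E_i)\in\U^+$. In finite type, $\sT_w(E_i)=E_k$ whenever $w\alpha_i=\alpha_k$.
\end{itemize}

\begin{lemma}\label{lusztig}
We have $T_j=\sT_j$ on $\cc\cap\Ker D_j$. Hence, if $s_{j_t}\cdots s_{j_1}s_i$ is reduced, then $z=T_{j_{t-1}}\cdots T_{j_1}(e_i)$ lies in $\cc\cap\Ker D_{j_t}$, and $T_{j_t}z=\sT_{j_t}\cdots\sT_{j_1}(E_i)\in\cc$.
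\end{lemma}

\begin{proof}
By Lemma \ref{Tj}(i),(iv), both maps are multiplicative on $\cc\cap\Ker D_j$, and they agree on $e_i$ for $i\neq j$. Suppose that $T_jz=\sT_jz=u$. Then $D'_ju=0$. The relation $[u,F_j]=v_j^{-1}\big(D'_j(u)\sK_j-\sK_j^{-1}D_j(u)\big)$ of \cite[3.1.6]{Lu1} and Lemma \ref{Tj}(i),(ii) give
\[
\sT_j(z')=-[u,F_j]\sK_j=v^{(|z|,\alpha_j)+d_j}D_ju=T_j(z').
\]
So the first claim follows from (L1). The second follows from (L1) and (L2) by induction on $t$.
\end{proof}

\subsection{The kernel of a Satake diagram}
Lift $\tau$ to the edges of the graph, taking the trivial lift if $\tau=\mathrm{id}$. Relabelling by $\tau$ identifies $\ch$ with the Hall algebra of another orientation. Let $T_\tau$ be this identification followed by the Fourier transform back to $Q$. It is an automorphism of $\ch$ which commutes with $r$ and sends $e_i$ to $e_{\tau i}$.

Fix a reduced expression $w_\bullet=s_{j_l}\cdots s_{j_1}$. Define $T$, the \emph{kernel} $\kappa$, and $\Theta$ by
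\begin{equation}\label{kappa}
T=T_{j_l}\cdots T_{j_1}T_\tau,\qquad T[I]=\sum_{[J]}\kappa(I,J)[J],\qquad\Theta|_{\ch_\mu}=v^{(\mu,\mu^*)/2}\,T .
\end{equation}
Both $T$ and $\Theta$ map $\ch_\mu$ to $\ch_{\mu^*}$. Hence $T(e_j)=0$ for $j\in\Ib$. By Lemma \ref{lusztig},
\begin{equation}\label{Tei}
T(e_i)=\sT_{w_\bullet}(E_{\tau i})\qquad(i\in\Iw).
\end{equation}

\begin{proposition}\label{kernel}
Let $x\in\ch_\mu$ and $j\in\Ib$, and let $y$ be a white primitive element of degree $\nu$. Then:
\begin{itemize}
\item[(i)] $\Theta(xy)=v^{(\mu^*,\nu)}\Theta(x)\Theta(y)$;
\item[(ii)] $r(\Theta y)\in\Theta y\otimes1+\ch_\bullet\otimes\ch$ and $\ad_j(\Theta y)=0$;
\item[(iii)] $\Theta(xe_j)=D_j\Theta(x)$;
\item[(iv)] $(1\otimes\pi)\,r(\Theta x)=\Theta x\otimes1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $w_t=s_{j_t}\cdots s_{j_1}$, $z_0=T_\tau y$ and $z_t=T_{j_t}z_{t-1}$. Let $\cy$ be the smallest subspace which contains $z_0$ and is stable under all $\ad_j$, $j\in\Ib$. Green's formula gives, by induction on the degree,
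\begin{equation}\label{rY}
r(z)\in z\otimes1+\ch_\bullet\otimes\cy\qquad(z\in\cy).
\end{equation}
So $D'_j\cy=0$ and $D_j\cy\subset\cy$ for $j\in\Ib$. The quantum group of $\Ib$ acts on $\cy$ by the usual adjoint action:
\[
E_jz=\ad_jz,\qquad F_jz=v^{d_j-(\alpha_j,|z|)}D_jz,\qquad\sK_jz=v^{(\alpha_j,|z|)}z .
\]
This is a lowest weight module generated by $z_0$. By Lemma \ref{Tj}(iv) each $E_j$ acts nilpotently on $z_0$, so the module is integrable. Hence the set of degrees of $\cy$ is stable under the Weyl group of $\Ib$. It is also contained in $\tau\nu+\mathbb N\Ib$.

Suppose that $z_{t-1}\in\cy$. The degree of $D_{j_t}z_{t-1}$ is conjugate to $\tau\nu-w_{t-1}^{-1}\alpha_{j_t}$, and $w_{t-1}^{-1}\alpha_{j_t}>0$. So $D_{j_t}z_{t-1}=0$, and then $z_t\in\cy$ by Lemma \ref{Tj}(iv). By induction this holds for all $t$. Lemma \ref{Tj}(i) now gives $T(xy)=T(x)T(y)$, which is (i).

The first part of (ii) is \eqref{rY} for $z_l=Ty$. The degree of $\ad_jz_l$ is conjugate under $w_\bullet$ to $\tau\nu-\alpha_{\tau j}$, which gives the second part.

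For (iii), let $t$ be the unique index with $w_{t-1}\alpha_{\tau j}=\alpha_{j_t}$. The root $w_s\alpha_{\tau j}$ is positive for $s<t$ and negative for $s\ge t$. Put $x^{(s)}=T_{j_s}\cdots T_{j_1}T_\tau x$. By Lemma \ref{Tj}(i), Lemma \ref{lusztig} and (L2),
\[
T_{j_{t-1}}\cdots T_{j_1}T_\tau(xe_j)=x^{(t-1)}e_{j_t}.
\]
By Lemma \ref{Tj}(ii), $T_{j_t}$ sends this to $v^{(\mu,\alpha_j)+d_j}D_{j_t}x^{(t)}$. The word $s_{j_l}\cdots s_{j_t}$ is reduced, and $s_{j_l}\cdots s_{j_{t+1}}\alpha_{j_t}=-w_\bullet\alpha_{\tau j}=\alpha_j$. So Lemma \ref{Tj}(iii), Lemma \ref{lusztig} and (L2) give
\[
T_{j_l}\cdots T_{j_{t+1}}D_{j_t}=D_jT_{j_l}\cdots T_{j_{t+1}}.
\]
Thus $T(xe_j)=v^{(\mu,\alpha_j)+d_j}D_jT(x)$. This is (iii), because
\[
\tfrac12(\mu+\alpha_j,\mu^*-\alpha_j)=\tfrac12(\mu,\mu^*)-(\mu,\alpha_j)-d_j .
\]

Finally, $\bigcap_{j\in\Ib}\Ker D'_j$ is a subalgebra which contains every $\Theta y$ and is stable under every $D_k$. Since primitive elements generate $\ch$, it contains $\Theta(\ch)$ by (i) and (iii). This implies (iv), as the $e_j$ generate $\ch_\bullet$.
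\end{proof}

\section{Definition of extended $\Delta$-Hall algebras}

In this section we define the $\Delta$-Hall numbers of a Satake diagram and show that they give an associative product.

\subsection{Three products on the double}\label{three}
Let $\BH=\ch\otimes\C[K_\alpha\mid\alpha\in\Z\I]$ be the extended Hall algebra. It is a bialgebra with a symmetric bialgebra pairing:
\begin{gather*}
K_\alpha x=v^{(\alpha,|x|)}xK_\alpha,\qquad
\Delta(xK_\alpha)=\sum x_1K_{|x_2|+\alpha}\otimes x_2K_\alpha,\\
\varphi(xK_\alpha,yK_\beta)=v^{(\alpha,\beta)}\varphi(x,y).
\end{gather*}
We write $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ and $|xK_\alpha|=|x|$. The map $\pi(xK_\alpha)=\pi(x)K_\alpha$ is a bialgebra endomorphism. So $\varphi_\bullet(a,b)=\varphi(\pi a,\pi b)$ is a second bialgebra pairing.

For any bialgebra with a bialgebra pairing $\phi$, the product $(a,b)\mapsto\sum\phi(a_{(1)},b_{(2)})a_{(2)}b_{(1)}$ is associative \cite[\S2.1]{CLPRW}. Indeed, both bracketings of $a,b,c$ give
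\[
\sum\phi(a_{(1)},b_{(3)})\,\phi(a_{(2)},c_{(2)})\,\phi(b_{(1)},c_{(3)})\,a_{(3)}b_{(2)}c_{(1)}.
\]
Hence any two bialgebra pairings $\varphi',\varphi''$ on $\BH$ define an associative product on $\cd=\BH\otimes\BH$:
\begin{equation}\label{prod}
(e\otimes f,\ e'\otimes f')\longmapsto\sum\varphi'(e_{(1)},f'_{(2)})\,\varphi''(f_{(1)},e'_{(2)})\;e_{(2)}e'_{(1)}\otimes f_{(2)}f'_{(1)}.
\end{equation}
We denote it by
\[
zz'\ \text{ for }(\varphi',\varphi'')=(\varphi,\varphi),\qquad
z\odot z'\ \text{ for }(\varphi_\bullet,\varphi),\qquad
z\circ z'\ \text{ for }(\varphi_\bullet,\varphi_\bullet).
\]
The first product gives the Drinfeld double of $\BH$. The three products agree whenever one of the two factors lies in $\pi\BH\otimes\pi\BH$.

For $x\in\ch$ put $x^+=x\otimes1$ and $x^-=1\otimes x$. Write $K_\alpha$ for $K_\alpha\otimes1$ and $K'_\beta$ for $1\otimes K_\beta$, and abbreviate $K_i=K_{\alpha_i}$, $K'_i=K'_{\alpha_i}$. The maps $x\mapsto x^\pm$ are homomorphisms for each product. The elements $K_\alpha,K'_\beta$ commute, and conjugation by $K_\alpha K'_\beta$ multiplies $x^\pm$ by $v^{\pm(\alpha-\beta,|x|)}$. Moreover,
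\begin{equation}\label{pm}
x^+u^-=\sum\varphi(x_1,u_2)\,x_2\otimes u_1K_{|u_2|},\qquad
u^-x^+=\sum\varphi(u_1,x_2)\,x_1K_{|x_2|}\otimes u_2 .
\end{equation}
The same formulas hold for $\odot$ and $\circ$, with $\varphi'$ in the first and $\varphi''$ in the second. They are triangular with leading term $x\otimes u$. So, for each of the three products, multiplication is a bijection
\begin{equation}\label{tri}
\C[K_\alpha K'_\beta]\otimes\ch^+\otimes\ch^-\longrightarrow\cd .
\end{equation}

Put $\Lambda=\{(\alpha,\beta)\mid\alpha-\tau\beta\in\Z\Ib\}$ and $[Z,M]=[Z]\otimes[M]$. Let $\cp\subset\cd$ be the subspace with the basis
\[
\big\{[Z,M]K_\alpha K'_\beta\ \big|\ [Z]\in\mathrm{Iso}(\ca_\bullet),\ [M]\in\mathrm{Iso}(\ca),\ (\alpha,\beta)\in\Lambda\big\}.
\]
By \eqref{prod},
\begin{equation}\label{basis}
[Z,M]K_\alpha K'_\beta=v^{(\alpha,\beta)+(\widehat Z,\beta)+(\widehat M,\alpha)}\,[Z]K_\alpha\otimes[M]K_\beta .
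\end{equation}
Let $\cl$ be spanned by the basis elements with $M\in\ca_\bullet$, and $\cn$ by those with $M=0$. Then $\cn\subset\cl\subset\cp$ are subalgebras of $\cd$. By \eqref{pm}, multiplication gives bijections
\begin{equation}\label{NH}
\cn\otimes\ch^-\cong\cp\cong\ch^-\otimes\cn .
\end{equation}

\subsection{The Wick map}\label{wick}
For $x\in\ch_\mu$ put $\tTh(x)=\Theta(x)\otimes K_\mu=K'_\mu\Theta(x)^+$. Define $W:\ch\to\cd$ by
\begin{equation}\label{W}
W(x)=\sum\Theta(x_2)\otimes x_1K_{|x_2|}=\sum x_1^-\circ\tTh(x_2).
\end{equation}
The two expressions agree by Proposition \ref{kernel}(iv). For primitive $y$ we have $W(y)=y^-+\tTh(y)$. In particular $W(e_j)=e_j^-$ for $j\in\Ib$. Let $\cw=\cn\,W(\ch)$.

\begin{lemma}\label{Whom}
\textup{(i)} The map $W:\ch\to(\cd,\circ)$ is an algebra homomorphism.

\textup{(ii)} For primitive $y$ we have $W(y)\cn\subset\cn W(y)+\cn$.

Consequently, $\cw$ is the subalgebra of $(\cd,\circ)$ generated by $\cn$ and the $W(y)$ with $y$ primitive. It contains $\cl$.
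\end{lemma}

\begin{proof}
(i) It suffices to show $W(x)\circ W(y)=W(xy)$ for $y$ primitive of degree $\nu$. We have $r(xy)=\sum v^{(|x_2|,\nu)}x_1y\otimes x_2+\sum x_1\otimes x_2y$. So it is enough to prove
\begin{equation}\label{rec}
\tTh(x)\circ W(y)=v^{(\mu,\nu)}y^-\circ\tTh(x)+\tTh(xy)\qquad(x\in\ch_\mu).
\end{equation}
If $y$ is white, then $y^-$ commutes with $\ch^+$ in $(\cd,\circ)$. Thus $\tTh(x)\circ y^-=v^{(\mu,\nu)}y^-\circ\tTh(x)$. Also, by Proposition \ref{kernel}(i),
\[
\tTh(x)\circ\tTh(y)=v^{(\mu^*,\nu)}K'_{\mu+\nu}\big(\Theta(x)\Theta(y)\big)^+=\tTh(xy).
\]
If $y=e_j$ with $j\in\Ib$, then \eqref{pm} and Proposition \ref{kernel}(iii),(iv) give
\[
\tTh(x)e_j^--v^{(\mu,\alpha_j)}e_j^-\tTh(x)=K'_\mu\,[\Theta(x)^+,e_j^-]=K'_{\mu+\alpha_j}(D_j\Theta x)^+=\tTh(xe_j).
\]
This proves \eqref{rec}.

(ii) The algebra $\cn$ is generated by the $e_k^+$ with $k\in\Ib$ and the $K_\alpha K'_\beta$ with $(\alpha,\beta)\in\Lambda$. For $y=e_j$ the claim follows from
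\begin{equation}\label{EF}
[e_k^+,e_j^-]=\delta_{jk}\,\varphi(e_j,e_j)(K'_j-K_j)\qquad(j,k\in\I).
\end{equation}
Let $y$ be white. For $(\alpha,\beta)\in\Lambda$ we have $\alpha-\beta\in\beta^*-\beta+\Z\Ib$, so $(\alpha-\beta)^*=\beta-\alpha$. Hence conjugation by $K_\alpha K'_\beta$ multiplies both $y^-$ and $\tTh(y)$ by $v^{(\beta-\alpha,\nu)}$. Next, $e_k^+$ commutes with $y^-$ by \eqref{pm}. It commutes with $\tTh(y)$ because $e_k^+K'_\nu=v^{(\alpha_k,\nu)}K'_\nu e_k^+$, while $e_k\Theta(y)=v^{-(\alpha_k,\nu)}\Theta(y)e_k$ by Proposition \ref{kernel}(ii).
\end{proof}

The associativity of the $\Delta$-Hall numbers comes from the next result.

\begin{proposition}\label{closed}
The space $\cw$ is also a subalgebra of $(\cd,\odot)$.
\end{proposition}

\begin{proof}
For $a,e\in\BH$ put $\partial_ae=\sum\varphi(a,e_{(2)})e_{(1)}$, and let $\partial_a$ act on the first tensor factor of $\cd$. The pairing axioms give
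\[
\partial_a\partial_b=\partial_{ab},\qquad
\partial_a(ee')=\sum(\partial_{a_{(1)}}e)(\partial_{a_{(2)}}e'),\qquad
\Delta\partial_a=(1\otimes\partial_a)\Delta .
\]
Together with \eqref{prod}, they show that for $g\in\BH\otimes K_\beta$ and $z\in\cd$,
\begin{equation}\label{leibniz}
\partial_a(g\circ z)=\sum v^{-(\beta,|a_{(2)}|)}(\partial_{a_{(1)}}g)\circ(\partial_{a_{(2)}}z),\qquad g\odot z=g\circ z .
\end{equation}
For $y$ primitive of degree $\nu$, put $m_y(e\otimes f)=\partial_{K_\nu}e\otimes yf$. Then $\partial_am_y=v^{-(\nu,|a|)}m_y\partial_a$. Since $\Delta(y)=y\otimes1+K_\nu\otimes y$, we have
\begin{equation}\label{my}
y^-\odot z=m_yz+\partial_yz,\qquad y^-\circ z=m_yz+\partial_{\pi y}z .
\end{equation}

Let $\cw_n$ be spanned by the $\circ$-products of elements of $\cn$ and at most $n$ elements $W(y)$ with $y$ primitive. We claim that $\partial_a\cw_n\subset\cw_n$ for all $a$. We use induction on the number of factors, starting from $\partial_a1\in\C$. So let $z\in\cw_n$ satisfy $\partial_bz\in\cw_n$ for all $b\in\BH$, and let $a=xK_\alpha$ be homogeneous. There are three kinds of factor to place on the left of $z$.

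(a) Let $g\in\cn$. As $\cn$ is stable under all $\partial_b$, \eqref{leibniz} gives $\partial_a(g\circ z)\in\cw_n$.

(b) Let $j\in\Ib$. By \eqref{my},
\[
\partial_a(e_j^-\circ z)=v^{-(\alpha_j,|a|)}\big(e_j^-\circ\partial_az-\partial_{e_ja}z\big)+\partial_{ae_j}z\in\cw_{n+1}.
\]

(c) Let $y$ be white primitive of degree $\nu$, and put $u=\Theta y$. Then
\[
\partial_b\tTh(y)=\sum\varphi(b,u_2)\,u_1K_{|u_2|}\otimes K_\nu .
\]
This equals $\tTh(y)$ if $b=K_\gamma$. If $|b|\ne0$, then by Proposition \ref{kernel}(ii) only terms with $u_1\in\ch_\bullet$ contribute. For these $(|u_2|,\nu)\in\Lambda$, so $\partial_b\tTh(y)\in\cn$. The only term of $\Delta(a)$ with $|a_{(1)}|=0$ is $K_{|x|+\alpha}\otimes a$. Hence \eqref{leibniz} and \eqref{my} give
\[
\partial_a(\tTh(y)\circ z)\in v^{-(\nu,|a|)}\tTh(y)\circ\partial_az+\cw_n,\qquad
\partial_a(y^-\circ z)=v^{-(\nu,|a|)}y^-\circ\partial_az .
\]
The two scalars agree. Adding, we get $\partial_a(W(y)\circ z)\in\cw_{n+1}$, and the claim follows.

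By \eqref{leibniz} and \eqref{my}, for every primitive $y$,
\[
W(y)\odot z=W(y)\circ z+\partial_{y-\pi y}z .
\]
Let $\cw'$ be the $\odot$-subalgebra generated by $\cn$ and the $W(y)$. By this formula and the claim, $\cw$ is stable under left $\odot$-multiplication by these generators. So $\cw'\subset\cw$. The same formula gives $\cw_n\subset\cw'$ by induction on $n$. Therefore $\cw=\cw'$.
\end{proof}

\subsection{Extended $\Delta$-Hall algebras}
For $A,B,M\in\ca$, $Z\in\ca_\bullet$ and $\gamma\in\mathbb N\I$, define the \emph{$\Delta$-Hall number}
\begin{equation}\label{DHall}
\widehat F^{Z,M,\gamma}_{AB}=\sum_{\substack{[L],[I],[J],[G],[N]\\ \widehat I=\gamma}}
v^{\eta}\,\kappa(I,J)\,\frac{a_La_Ga_N}{a_M}\,F^B_{LI}F^M_{NL}F^A_{GN}F^J_{ZG},
\end{equation}
where $\kappa$ is given by \eqref{kappa} and
\[
\eta=\langle L,I\rangle+\langle N,L\rangle+\langle G,N\rangle+\langle Z,G\rangle-(M,G)-\tfrac12(I,J).
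\]
For fixed $A$ and $B$, only finitely many terms are nonzero. We write $[A]$ for $[0,A]\in\cp$.

\begin{theorem}\label{assoc}
There is a unique associative product $*$ on $\cp$ such that $g*p=gp$ and $p*g=pg$ for $g\in\cl$, $p\in\cp$, and
\begin{equation}\label{mult}
[A]*[B]=\sum_{[Z],[M],\gamma}\widehat F^{Z,M,\gamma}_{AB}\;[Z,M]\,K_{\gamma^*-\widehat Z}K'_\gamma\qquad(A,B\in\ca).
\end{equation}
We call $\tHD=\tHD(Q,\Ib,\tau)=(\cp,*)$ the \emph{extended $\Delta$-Hall algebra}.
\end{theorem}

\begin{proof}
For $g,g'\in\cn$ we must have $(g[A])*([B]g')=g([A]*[B])g'$. By \eqref{NH}, this determines the product.

For existence, let $\pr=\pi\otimes1:\cd\to\cd$. By \eqref{prod}, $\pr$ is a map of $\cl$-bimodules, and $\Ker\pr$ is a right ideal for $\odot$. By Proposition \ref{kernel}(iv), $\pi\Theta$ vanishes in nonzero degrees, so $\pr W(x)=x^-$. Hence $\pr:\cw\to\cp$ is bijective by \eqref{NH}. Using Proposition \ref{closed}, we transport $\odot$ along this bijection. We obtain an associative product $*$ which extends the $\cl$-bimodule structure of $\cp$.

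For $x,u\in\ch$, formulas \eqref{prod} and \eqref{W} give
\begin{equation}\label{sweedler}
x^-*u^-=\pr\big(x^-\odot W(u)\big)
=\sum\varphi\big(x_1,\Theta(u_2)_2\big)\;\pi\big(\Theta(u_2)_1\big)K_{|x_1|}\otimes x_2u_1K_{|u_2|}.
\end{equation}
Take $x=[A]$ and $u=[B]$. Write the terms of $r[A]$, $r[B]$, $\Theta[I]$, $r[J]$ and $[N][L]$ as multiples of $[G]\otimes[N]$, $[L]\otimes[I]$, $[J]$, $[Z]\otimes[G]$ and $[M]$ respectively. Then \eqref{sweedler} becomes
\[
\sum v^{\eta+(M,G)+(I,J)}\kappa(I,J)\frac{a_La_Ga_N}{a_M}F^B_{LI}F^M_{NL}F^A_{GN}F^J_{ZG}\;[Z]K_{\widehat G}\otimes[M]K_{\widehat I},
\]
where $Z\in\ca_\bullet$. Since $\widehat G+\widehat Z=\widehat J=\widehat I^{\,*}$, formula \eqref{basis} turns this into \eqref{mult}.
\end{proof}

\begin{remark}\label{examples}
(1) Let $\Ib=\emptyset$, $\tau=\mathrm{id}$ and all $d_i=1$. Then $Z=0$, $G\cong J\cong I$ and $\eta=2\langle N,L\rangle-\langle A,B\rangle$. So \eqref{DHall} is the number $\widetilde F^M_{AB}$ of \cite[\S4.2]{CLR}. By \cite[Lemma 4.3]{CLR}, the map $[M]K_\alpha K'_\alpha\mapsto v^{-\langle M,M\rangle}[M][K_\alpha]$ identifies the part of $\tHD$ with $M$ nilpotent with the complexified extended $\Delta$-Hall algebra of that paper.

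(2) In type $\mathrm{AII}_3$, take $Q=(1\to2\leftarrow3)$, $\Ib=\{1,3\}$ and $\tau=\mathrm{id}$. Then $T[S_2]$ is the class of the indecomposable representation of dimension $(1,1,1)$, and
\[
[S_2]*[S_2]=v^{-1}[S_2\oplus S_2]+(1-q^{-1})\,[S_1\oplus S_3,0]\,K_2K'_2 .
\]

(3) Take $Q=(1\to2)$ and $\Ib=\emptyset$, and let $\tau$ exchange the vertices. This diagram comes from no $\imath$quiver. If $P$ is the indecomposable representation of dimension $(1,1)$, then $T[P]=v^{-1}([S_1\oplus S_2]-[P])$. So $\kappa(P,P)<0$.
\end{remark}

\section{Extended $\Delta$-Hall algebra and universal $\imath$quantum group}

In this section we embed the universal $\imath$quantum group into $\tHD$.

\subsection{Universal $\imath$quantum groups}
The algebra $\tU$ is generated by $E_i,F_i$ and commuting invertible elements $\tK_i,\tK'_i$ for $i\in\I$. The relations are the quantum Serre relations and
\begin{gather*}
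[E_i,F_j]=\delta_{ij}\frac{\tK_i-\tK'_i}{v_i-v_i^{-1}},\qquad
\tK_iE_j=v_i^{c_{ij}}E_j\tK_i,\qquad\tK_iF_j=v_i^{-c_{ij}}F_j\tK_i,\\
\tK'_iE_j=v_i^{-c_{ij}}E_j\tK'_i,\qquad\tK'_iF_j=v_i^{c_{ij}}F_j\tK'_i .
\end{gather*}
It is a Hopf algebra in which $\tK_i,\tK'_i$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+\tK_i\otimes E_i,\qquad\Delta(F_i)=1\otimes F_i+F_i\otimes\tK'_i .
\]
We identify its positive part with $\U^+$. Put $B_j=F_j$ for $j\in\Ib$, and
\[
B_i=F_i+\sT_{w_\bullet}(E_{\tau i})\tK'_i,\qquad\Bbbk_i=\tK_i\tK'_{\tau i}\qquad(i\in\Iw).
\]
Let $\mathbf N$ be the subalgebra generated by $\Bbbk_i^{\pm1}$ for $i\in\Iw$ and $E_j,\tK_j^{\pm1},(\tK'_j)^{\pm1}$ for $j\in\Ib$. The \emph{universal $\imath$quantum group} $\tUi$ is generated by $\mathbf N$ and the $B_i$, $i\in\I$; see \cite{LW1,W}.

For $i\in\Iw$ put $\zeta_i=-v^{-d_i-(\alpha_i,\alpha_i^*)/2}$, and choose square roots $\xi_i=\xi_{\tau i}$ of $\zeta_i=\zeta_{\tau i}$. Put $\xi_j=1$ for $j\in\Ib$. By \eqref{EF}, \eqref{tri} and the Ringel--Green theorem, there is an algebra embedding
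\[
\iota:\tU\to\cd,\qquad E_i\mapsto\xi_ie_i^+,\quad F_i\mapsto-v_i^{-1}e_i^-,\quad\tK_i\mapsto\xi_iK_i,\quad\tK'_i\mapsto\xi_iK'_i .
\]
We have $\tTh(e_i)=v^{-(\alpha_i,\alpha_i^*)/2}T(e_i)^+K'_i$. So \eqref{Tei} gives
\begin{equation}\label{iotaB}
\iota(B_i)=-v_i^{-1}W(e_i)\quad(i\in\I),\qquad\iota(\mathbf N)=\cn .
\end{equation}

\begin{proposition}\label{hom}
There is an algebra homomorphism $\Psi:\tUi\to\tHD$ with $\Psi|_{\mathbf N}=\iota|_{\mathbf N}$ and $\Psi(B_i)=\iota(F_i)$ for $i\in\I$. Its kernel is $\tUi\cap\mathcal J$ for a subspace $\mathcal J\subset\tU$ with $\Delta(\mathcal J)\subset\mathcal J\otimes\tU$.
\end{proposition}

\begin{proof}
Let $\mathrm{ht}_\circ(\mu)$ be the sum of the coordinates of $\mu$ at $\Iw$. Grade the vector space $\cd$ by
\[
\deg(xK_\alpha\otimes uK_\beta)=\mathrm{ht}_\circ(\beta-\alpha-|x|).
\]
The degree of a term of \eqref{prod} exceeds the sum of the degrees of the two factors by $2\,\mathrm{ht}_\circ|e_{(1)}|$. So $\odot$ is graded, and for homogeneous $z,z'$ the product $zz'$ equals $z\odot z'$ plus terms of higher degree. Thus taking the component of degree $0$ is a homomorphism $\cd_{\ge0}\to(\cd,\odot)$.

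By \eqref{iotaB}, $\iota$ sends the generators of $\tUi$ to elements of $\cw$ of degree $0$. By Proposition \ref{closed}, $u\mapsto\iota(u)_0$ is a homomorphism $\tUi\to(\cw,\odot)$. Let $\Psi$ be its composite with the isomorphism $\pr:(\cw,\odot)\to\tHD$. Then $\Ker\Psi=\tUi\cap\mathcal J$, where $\mathcal J=\iota^{-1}(\cd_{>0})$.

Give $E_i,F_i,\tK_i,\tK'_i$ the degrees $-1,0,-1,1$ if $i\in\Iw$, and degree $0$ if $i\in\Ib$. Every monomial of positive degree lies in $\mathcal J$. Conversely, take a basis of monomials adapted to $\tU=\tU^0\tU^+\tU^-$. The lowest components of their images are the corresponding $\odot$-products, which are linearly independent by \eqref{tri}. So $\mathcal J$ is spanned by the monomials of positive degree. In the coproduct of a generator, each left tensor factor has the degree of that generator. Hence $\Delta(\mathcal J)\subset\mathcal J\otimes\tU$.
\end{proof}

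\subsection{Realization of universal $\imath$quantum groups}
For a word $\mathbf i=(i_1,\dots,i_n)$ in $\I$, write $B_{\mathbf i}=B_{i_1}\cdots B_{i_n}$, and define $F_{\mathbf i}$ likewise. Put
\[
\cf_n=\sum_{\ell(\mathbf i)\le n}\mathbf NB_{\mathbf i}\subset\tUi,\qquad
\cg_n=\sum_{\ell(\mathbf i)\le n}\cn\,\iota(F_{\mathbf i})\subset\cp .
\]
By Lemma \ref{Whom}(ii) and \eqref{iotaB}, the $\cf_n$ form an exhaustive algebra filtration of $\tUi$. We have $\Delta(\mathbf N)\subset\mathbf N\otimes\mathbf N$. Proposition \ref{kernel}(ii) gives $\Delta(B_i)\in B_i\otimes\tK'_i+\mathbf N\otimes\tU$. Hence
\begin{equation}\label{coideal}
\Delta(B_{\mathbf i})\in B_{\mathbf i}\otimes\tK'_{i_1}\cdots\tK'_{i_n}+\cf_{n-1}\otimes\tU .
\end{equation}

By \eqref{pm}, $\cg_n$ is spanned by the elements $zK_\alpha\otimes xK_\beta$ with $z\in\ch_\bullet$, $(\alpha,\beta)\in\Lambda$, and $x\in\cc$ of height at most $n$. For such $x$, \eqref{sweedler} shows that $x^-*e_i^-\in(xe_i)^-+\cg_n$. By induction on $n=\ell(\mathbf i)$ we get
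\begin{equation}\label{lead}
\Psi(B_{\mathbf i})\in\iota(F_{\mathbf i})+\cg_{n-1},\qquad\Psi(\cf_n)=\cg_n .
\end{equation}

For $i\ne k$ and $p=1-c_{ik}$, put
\[
R_{ik}=\sum_{s=0}^p(-1)^s\begin{bmatrix}p\\s\end{bmatrix}_{v_i}B_i^{p-s}B_kB_i^s\in\cf_{p+1}.
\]
The next lemma, modelled on \cite[\S5]{Ko}, is the only place where (S2) is used.

\begin{lemma}\label{serre}
If $\Psi$ is injective on $\cf_p$, then $R_{ik}\in\cf_p$.
\end{lemma}

\begin{proof}
Put $\lambda=p\alpha_i+\alpha_k$ and $\tK'_\lambda=(\tK'_i)^p\tK'_k$. By \eqref{lead} and the Serre relation for the $F$'s, there is $b\in\cf_p$ with $u=R_{ik}-b\in\Ker\Psi$. By \eqref{coideal} and Proposition \ref{hom},
\[
\Delta(u)-u\otimes\tK'_\lambda\in(\cf_p\cap\mathcal J)\otimes\tU=0 .
\]
Applying the counit to the first factor gives $u\in\C\tK'_\lambda$. Thus $R_{ik}\in\cf_p+\C\tK'_\lambda$.

Let $\Gamma=\{\mu+\mu^*\mid\mu\in\Z\I\}$, and reduce the weight grading of $\tU$ modulo $\Gamma$. Each $B_j$ is then homogeneous of degree $-\alpha_j$, the space $\cf_p$ is graded, and $\tK'_\lambda$ has degree $0$. If $\lambda\notin\Gamma$, taking components of degree $-\lambda$ gives $R_{ik}\in\cf_p$.

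Assume that $\lambda\in\Gamma$. Then the coefficient in $\lambda$ of each $\tau$-fixed vertex of $\Iw$ is even. Also $\lambda^*=\lambda$. It follows that $(\lambda,\alpha_j)=0$ for all $j\in\Ib$, and so $\tau\lambda=\lambda$. The vertices $i,k$ are not both black, since otherwise $\lambda^*=-\lambda$.

Suppose that $k\in\Ib$. Then $i=\tau i\in\Iw$, and $p$ is even. The equation $(\lambda,\alpha_k)=0$ reads $pc_{ki}=-2$, so $p=2$ and $c_{ik}=c_{ki}=-1$. For any other $j\in\Ib$, the equation $(\lambda,\alpha_j)=0$ gives $c_{ji}=c_{jk}=0$. This contradicts (S2).

So $k\in\Iw$. Its coefficient in $\lambda$ is odd, so $\tau k\neq k$. Hence $\tau k=i$, $p=1$ and $c_{ik}=0$. Neither $i$ nor $k$ has a black neighbour, as $(\lambda,\alpha_j)=0$ for $j\in\Ib$. Thus $B_i=F_i+E_k\tK'_i$ and $B_k=F_k+E_i\tK'_k$. The relations of $\tU$ now give
\[
R_{ik}=[B_i,B_k]=\frac{(\tK_k-\tK'_k)\tK'_i-(\tK_i-\tK'_i)\tK'_k}{v_i-v_i^{-1}}=\frac{\Bbbk_k-\Bbbk_i}{v_i-v_i^{-1}}\in\cf_0 .\qedhere
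\]
\end{proof}

\begin{theorem}\label{main}
For any generalized Satake diagram and any orientation $Q$, there is an algebra embedding $\Psi:\tUi\to\tHD(Q,\Ib,\tau)$ given by
\begin{gather*}
B_i\mapsto\frac{-1}{q_i-1}[S_i]\quad(i\in\I),\qquad\Bbbk_i\mapsto\zeta_iK_iK'_{\tau i}\quad(i\in\Iw),\\
E_j\mapsto\frac{v_j}{q_j-1}[S_j,0],\qquad\tK_j\mapsto K_j,\qquad\tK'_j\mapsto K'_j\quad(j\in\Ib).
\end{gather*}
Its image is $\cn\cc^-$. If $\I$ is of finite type, then $\Psi$ is an isomorphism.
\end{theorem}

\begin{proof}
These are the values of the homomorphism of Proposition \ref{hom}. Its image is $\cn\cc^-$ by \eqref{lead}. In finite type $\cc=\ch$, so it is surjective by \eqref{NH}.

We show by induction that $\Psi$ is injective on $\cf_n$. This is clear for $\cf_0=\mathbf N$. Assume it for $\cf_{n-1}$. By Lemma \ref{serre}, the $B_i$ satisfy all Serre relations of length at most $n$ in the associated graded algebra of $\tUi$. Choose a set $\Omega_n$ of words of length $n$ such that the $F_{\mathbf i}$, $\mathbf i\in\Omega_n$, form a basis of the part of $\tU^-$ of height $n$. Then
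\[
\cf_n=\cf_{n-1}+\sum_{\mathbf i\in\Omega_n}\mathbf NB_{\mathbf i}.
\]
By \eqref{lead} and \eqref{NH}, the elements $\Psi(B_{\mathbf i})$, $\mathbf i\in\Omega_n$, are left $\cn$-linearly independent modulo $\cg_{n-1}$. So an element of $\cf_n\cap\Ker\Psi$ lies in $\cf_{n-1}$, and is therefore zero.
\end{proof}

In the situation of Remark \ref{examples}(1) we have $\zeta_i=-q^{-1}$, and Theorem \ref{main} becomes \cite[Theorem 4.7]{CLR}.

\section{$\Delta$-Hall algebra and $\imath$quantum group}

In this section we pass to central reductions. Let $\varsigma=(\varsigma_i)\in(\C^\times)^{\Iw}$ satisfy $\varsigma_i=\varsigma_{\tau i}$. The \emph{$\imath$quantum group} $\Ui\subset\U$ is generated by $E_j,F_j,\sK_j^{\pm1}$ for $j\in\Ib$, together with
\[
F_i+\varsigma_i\sT_{w_\bullet}(E_{\tau i})\sK_i^{-1},\qquad\sK_i\sK_{\tau i}^{-1}\qquad(i\in\Iw).
\]
Let $\mathfrak z\subset\mathbf N$ be spanned by the central elements
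\[
\tK_j\tK'_j-1\ \ (j\in\Ib),\qquad\Bbbk_i-\varsigma_i\ \ (i\in\Iw,\ \tau i=i),\qquad\Bbbk_i\Bbbk_{\tau i}-\varsigma_i^2\ \ (i\in\Iw,\ \tau i\ne i).
\]
Their images under $\Psi$ lie in $\cl$ and are central in $\cd$. So they are central in $\tHD$. Define the \emph{$\Delta$-Hall algebra}
\[
\ch_{\Delta,\varsigma}=\tHD\big/\Psi(\mathfrak z)\tHD .
\]

\begin{theorem}\label{reduced}
The map $\Psi$ induces an algebra embedding $\Ui\to\ch_{\Delta,\varsigma}$. It is an isomorphism if $\I$ is of finite type.
\end{theorem}

\begin{proof}
We first check that $\Ui\cong\tUi/\mathfrak z\tUi$; compare \cite{LW1,WZ}. Choose square roots $t_i=t_{\tau i}$ of $\varsigma_i$, and put $t_j=1$ for $j\in\Ib$. The homomorphism
\[
\rho:\tU\to\U,\qquad E_i\mapsto t_iE_i,\quad F_i\mapsto F_i,\quad\tK_i\mapsto t_i\sK_i,\quad\tK'_i\mapsto t_i\sK_i^{-1}
\]
maps $\tUi$ onto $\Ui$. The three families in $\mathfrak z$ correspond to generators of the lattice $\{(\alpha,\beta)\in\Lambda\mid\alpha=\beta\}$. So the kernel of $\rho$ on $\mathbf N$ is $\mathfrak z\mathbf N$.

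By the proof of Theorem \ref{main}, $\tUi$ is a free left $\mathbf N$-module on the $B_{\mathbf i}$ with $\mathbf i\in\bigcup_n\Omega_n$. We have
\[
\rho(B_{\mathbf i})\in F_{\mathbf i}+\sum_{\ell(\mathbf j)<\ell(\mathbf i)}\U^0\U^+F_{\mathbf j}.
\]
By the triangular decomposition of $\U$, these elements are left linearly independent over $\rho(\mathbf N)$. Hence the kernel of $\rho$ on $\tUi$ is $\mathfrak z\tUi$.

By \eqref{NH}, the image $\cn\cc^-$ of $\Psi$ is a direct summand of the left $\cn$-module $\tHD$. So $\Psi$ remains injective after reduction modulo $\mathfrak z$. In finite type it remains surjective.
\end{proof}

\begin{thebibliography}{CLPRW}

\bibitem[BKS]{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. 185 (1997).

\bibitem[Br]{Br} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. 177 (2013).

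\bibitem[CLR]{CLR} J. Chen, Y. Lin and S. Ruan, \emph{New realization of $\imath$quantum groups via $\Delta$-Hall algebras}, arXiv:2209.00205.

\bibitem[CLPRW]{CLPRW} J. Chen, M. Lu, X. Pan, S. Ruan and W. Wang, \emph{iQuantum groups and iHopf algebras I: foundation}, arXiv:2511.11291.

\bibitem[DX1]{DX1} B. Deng and J. Xiao, \emph{Ringel--Hall algebras and Lusztig's symmetries}, J. Algebra 255 (2002).

\bibitem[DX2]{DX2} B. Deng and J. Xiao, \emph{A new approach to Kac's theorem on representations of valued quivers}, Math. Z. 245 (2003).

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).

\bibitem[G]{G} J. A. Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. 120 (1995).

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem[Ko]{Ko} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).

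\bibitem[KY1]{KY1} S. Kolb and M. Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, Adv. Math. 365 (2020).

\bibitem[KY2]{KY2} S. Kolb and M. Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, Forum Math. Sigma 9 (2021).

\bibitem[KY3]{KY3} S. Kolb and M. Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[Le1]{Le1} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).

\bibitem[Le2]{Le2} G. Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. 43, 2002.

\bibitem[LW1]{LW1} M. Lu and W. Wang, \emph{Hall algebras and quantum symmetric pairs I: foundations}, arXiv:1901.11446.

\bibitem[LW2]{LW2} M. Lu and W. Wang, \emph{Hall algebras and quantum symmetric pairs of Kac--Moody type}, arXiv:2006.06904.

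\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Canonical bases and Hall algebras}, in: Representation theories and algebraic geometry, Kluwer, 1998.

\bibitem[RV]{RV} V. Regelskis and B. Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams}, Bull. London Math. Soc. 52 (2020).

\bibitem[R]{R} C. M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).

\bibitem[SV1]{SV1} B. Sevenhant and M. Van den Bergh, \emph{On the double of the Hall algebra of a quiver}, J. Algebra 221 (1999).

\bibitem[SV2]{SV2} B. Sevenhant and M. Van den Bergh, \emph{A relation between a conjecture of Kac and the structure of the Hall algebra}, J. Pure Appl. Algebra 160 (2001).

\bibitem[W]{W} W. Wang, \emph{Quantum symmetric pairs}, arXiv:2112.10911.

\bibitem[WZ]{WZ} W. Wang and W. Zhang, \emph{An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, Proc. London Math. Soc. 127 (2023).

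\bibitem[Zh]{Zh} H. Zhang, \emph{Periodic derived Hall algebras of hereditary abelian categories}, arXiv:2303.02912.

\end{thebibliography}

\end{document}
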